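\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\Kd}{K_{\rm d}}
\newcommand{\Kg}{K_{\rm g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Classification of integrable noises]{Classification of the integrable noises for the KdV, mKdV and NLS hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the local stochastic partial differential equations that are compatible, in expectation, with the conserved quantities of the KdV, mKdV or NLS equation.
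The noise may be infinite dimensional and may depend in any smooth way on the position, the field and finitely many of its derivatives.
The means of the conserved quantities obey a closed linear system if and only if the drift and the noise are combinations of flows of the hierarchy, the dilation and the Galilean boost.
If three consecutive quantities of high enough order are conserved in the mean, only the flows of the hierarchy remain.
This settles, for local equations, a uniqueness question raised by Arnaudon.
Every equation in the classification reduces explicitly to the deterministic hierarchy.
\end{abstract}

\section{Introduction}

The KdV, mKdV and NLS equations have infinitely many conserved quantities $H_n$ and are solved by the inverse scattering transform (IST).
A random perturbation usually destroys both properties, and one then turns to perturbation theory, see \cite{KV,dBD,WH}.
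It is natural to ask exactly which noises are exceptions.

Wadati \cite{Wad} found the first one, a spatially constant additive noise for the KdV equation.
Arnaudon \cite{Arn} derived a whole family from a variational principle.
His equations are $du=K_i\,dt+K_k\circ dW$, where $K_i$ and $K_k$ are flows of the AKNS hierarchy \cite{AKNS}, and they conserve every $H_n$ pathwise.
He expected these to be the only integrable stochastic KdV, mKdV and NLS equations, and proposed $x$-dependent noise as a direction for further work.
We know of no proof of such a converse.
Some care is needed in stating it, since deterministic equations with coefficients linear in $x$ can be solved with a moving spectral parameter \cite{CL,CD}.

We will use a very weak test of integrability, which assumes neither a Lax pair nor a Hamiltonian structure.
We only ask that the \emph{expectations} of the $H_n$ satisfy a closed linear system.
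An It\^o correction can then cancel a drift, and different noises can compensate each other.
For linear equations this really happens.
If $iu\cos x\circ dW^1+iu\sin x\circ dW^2$ is added to the free Schr\"odinger equation, the generator acts on the invariants $\int p(\xi)|\hat u|^2d\xi$ by
\[
p(\xi)\mapsto \tfrac12p(\xi+1)+\tfrac12p(\xi-1)-p(\xi).
\]
The means close, although the noise makes the spectral parameter jump.
For interacting models, including NLS, a closed nonlinear equation was derived in \cite{BDD} for weak noise with a long correlation length.

The main result of this paper is that an exact linear closure forces the drift and all the noises into the span of the hierarchy, the dilation and the boost (Theorem~\ref{t1}).
Conservation in the mean of just three quantities removes the last two directions (Theorem~\ref{t2}).
Arnaudon's expectation is therefore correct for conservative equations, up to linear combinations, even for space-time noise and under a hypothesis on expectations only.
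Once the spectrum is allowed to move, there are exactly two further noises, and one in the case of mKdV.

The proof uses the formal calculus of the symmetry approach to integrability \cite{MSS,Olv} and Adler's trace \cite{Adl}.
The deterministic part, Sec.~\ref{sdet}, is a variant of the classical computations of that theory.
We isolate the noise by a second difference modelled on Lindblad's dissipation function \cite{Lin}; the same idea underlies the Noether theorems of \cite{BF,GRS}.
The main new step is Lemma~\ref{ljump}, which shows that the nonlinearity forbids a local noise from making the spectral parameter jump.

\subsection*{Plan of the paper}
The classification is stated in Sec.~\ref{sset}.
The tools are developed in Secs.~\ref{scalc}--\ref{sjump} and the proofs are completed in Sec.~\ref{sproof}.
We solve the resulting equations in Sec.~\ref{sist} and discuss examples in Sec.~\ref{sex}.

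\section{Theoretical framework}

\subsection{The hierarchies and their local perturbations}\label{sset}

\subsubsection{Local equations}
The field $u$ takes values in $\mathbb R^d$, with $d=1$ for KdV and mKdV (the scalar cases) and $d=2$ for NLS.
In the last case $\mathbb R^2=\mathbb C$ and $J$ is multiplication by $i$.
Let $\A$ be the algebra of smooth real functions of $x$ and of finitely many of $u,u_1=u_x,u_2,\dots$, and let $D$ be the total derivative.

A local functional $F=\int f\,dx$ is a class in $\A/D\A$.
Functions of $x$ alone belong to $D\A$, so additive constants are ignored and $F$ is determined by its gradient $\delta F$.
A vector field $\sigma\in\A^d$ defines the derivation $\partial_\sigma=\sum_k D^k\sigma\cdot\partial/\partial u_k$ and has a linearisation $\sigma'=\sum_k(\partial\sigma/\partial u_k)D^k$.
The Hessian $\Hess F=(\delta F)'$ is a symmetric differential operator.

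A \emph{local stochastic equation of order at most $m$} is
\begin{equation}\label{spde}
du=b\,dt+\sum_{\alpha\ge1}\sigma_\alpha\circ dW^\alpha,
\end{equation}
where the $W^\alpha$ are independent Brownian motions, and $b$ and $\sigma=(\sigma_\alpha)$ are smooth functions of $x,u,\dots,u_m$ with values in $\mathbb R^d$ and $\ell^2(\mathbb N;\mathbb R^d)$.
Every It\^o equation with such coefficients can be written in this form, with a larger $m$.
The generator is
\[
\G=\partial_b+\tfrac12\sum_\alpha\partial_{\sigma_\alpha}^2 .
\]
For solutions with enough regularity and integrability, It\^o's formula gives $\frac{d}{dt}\mathbb E F(u)=\mathbb E\,\G F(u)$.
We put all hypotheses on $\G$, so no existence theory for \eqref{spde} is needed.

\subsubsection{The three reductions}
Table~\ref{tab} lists the recursion operator $R$, its order $r$, the first flow $K_0$, the dilation $\Kd$ and the boost $\Kg$.
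Here $\epsilon=\pm1$.

\begin{table}[ht]
\centering
\caption{The three hierarchies. For mKdV there is no boost.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $R$ & $r$ & $K_0$ & $\Kd$ & $\Kg$\\ \hline\hline
KdV & $D^2+4u+2u_xD^{-1}$ & 2 & $u_x$ & $xu_x+2u$ & $1$\\ \hline
mKdV & $D^2+4\epsilon u^2+4\epsilon u_xD^{-1}u$ & 2 & $u_x$ & $xu_x+u$ & none\\ \hline
NLS & $JD+4\epsilon JuD^{-1}u^T$ & 1 & $Ju$ & $xu_x+u$ & $xJu$\\ \hline
\end{tabular}
\end{table}

We use the following classical facts \cite{Olv,FT}.
The recursions $K_{n+1}=RK_n$ and $\gamma_{n+1}=R^\dagger\gamma_n$, with $\gamma_0=u$, define differential polynomials.
Each $D^{-1}$ in them is the primitive without constant term.
One has $\gamma_n=\delta H_n$ for local functionals $H_n$ that satisfy $\partial_{K_j}H_n=0$ for all $j,n$.
Moreover $K_n=D\gamma_n$ in the scalar cases and $K_n=J\gamma_n$ for NLS.
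The KdV and mKdV flows are $K_1$, while for NLS $K_1=-u_x$ and $K_2=-i(u_{xx}+2\epsilon|u|^2u)$.

Let $\HH$ be the linear span of the $H_n$, together with $\int u\,dx$ in the scalar cases, and put
\[
\mathfrak g_0=\operatorname{span}\{K_n:n\ge0\},\qquad
\mathfrak g=\mathfrak g_0+\mathbb R\Kd+\mathbb R\Kg .
\]
For mKdV, all terms containing $\Kg$ are omitted.

\subsubsection{Dilations and boosts}
For real $a,\beta$ define
\[
\Phi v=e^{2a}v(e^ax)+\beta,\qquad \Phi v=e^av(e^ax),\qquad \Phi v=e^{a+i\beta x}v(e^ax)
\]
for KdV, mKdV and NLS respectively, with $\beta=0$ for mKdV.
If $\Phi'$ is the linear part of $\Phi$, then
\begin{equation}\label{cov}
\begin{gathered}
K_n[\Phi v]=\sum_{j\le n}c_{nj}(a,\beta)\,\Phi'K_j[v],\\
c_{nj}=\begin{cases}\binom{n+1/2}{n-j}(4\beta)^{n-j}e^{(2j+1)a}&\text{in the scalar cases},\\[2pt]
\binom nj(-\beta)^{n-j}e^{ja}&\text{for NLS}.\end{cases}
\end{gathered}
\end{equation}
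For NLS this follows from $R[\Phi v]\Phi=\Phi(e^aR[v]-\beta)$.
In the scalar cases the dependence on $a$ is homogeneity.
For KdV the dependence on $\beta$ follows from $\partial\gamma_n/\partial u=(4n+2)\gamma_{n-1}$, with $\gamma_{-1}=\frac12$.
This is proved by induction from $D\gamma_{n+1}=(D^3+4uD+2u_x)\gamma_n$, the constants of integration vanishing by homogeneity.

The same computations show that $\partial_{\Kd}H_n$ is a multiple of $H_n$.
They also give $\partial_{\Kg}H_n=(4n+2)H_{n-1}$ for KdV, where $H_{-1}=\frac12\int u\,dx$, and $\partial_{\Kg}H_n=-nH_{n-1}$ for NLS.
Hence every element of $\mathfrak g$ maps $\HH$ into itself.

\subsubsection{The classification}

\begin{theorem}\label{t1}
For each of the three hierarchies and any local stochastic equation \eqref{spde}, the following are equivalent.
\begin{enumerate}
\item[(a)] The means close: $\G H_n\in\HH$ for all sufficiently large $n$.
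\item[(b)] The $H_n$ close pathwise: $\partial_b$ and every $\partial_{\sigma_\alpha}$ map $\HH$ into itself.
\item[(c)] The drift $b$ and every $\sigma_\alpha$ belong to $\mathfrak g$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Let \eqref{spde} have order at most $m$, and suppose that
\[
\G H_n=\G H_{n+1}=\G H_{n+2}=0
\]
for one even $n\ge3m+5$.
Then $b$ and every $\sigma_\alpha$ belong to $\mathfrak g_0$.
In particular $\partial_b$ and every $\partial_{\sigma_\alpha}$ annihilate all the $H_j$.
\end{theorem}

\subsection{Calculus of the recursion operator}\label{scalc}

\subsubsection{The commutant}
We work with formal pseudodifferential operators $X=\sum_{j\le k}X_jD^j$ whose coefficients are $d\times d$ matrices over $\A$.
We write $O(k)$ for an operator of order at most $k$, $X_+$ for the differential part of $X$, and $\res X=X_{-1}$.
Adler's trace $\Tr X=\int\tr\res X\,dx$ vanishes on commutators \cite{Adl}.

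Put $S=R$ in the scalar cases.
For NLS put $S=-R^2$; using $u^TJu=0$ one finds
\begin{equation}\label{S}
S=D^2+4\epsilon|u|^2+4\epsilon\,(u_xD^{-1}u^T+JuD^{-1}u_x^TJ).
\end{equation}
Let $N=D+n_1D^{-1}+n_2D^{-2}+\cdots$ be the unique square root of $S$ with leading term $D$.
It commutes with $R$, and
\begin{equation}\label{n1}
n_1=2u,\qquad n_1=2\epsilon u^2,\qquad n_1=2\epsilon|u|^2I
\end{equation}
in the three cases.
For NLS, \eqref{S} also gives the component of $n_2$ along $J$,
\begin{equation}\label{n2}
-\tfrac12\tr(Jn_2)=2\epsilon\operatorname{Im}(\bar uu_x),
\end{equation}
and the operator $\J=RN^{-1}=J+O(-2)$ satisfies $\J^2=-1$.
Note that $\ad_N=[N,\cdot\,]$ does not raise the order.

Let $\C$ be the field of series $\sum_{j\le k}c_jN^j$ with constant coefficients, where $c_j\in\mathbb R$ in the scalar cases and $c_j\in\mathbb R+\mathbb R\J$ for NLS.
Elements of $\C$ of order at most $0$ have a constant residue, hence zero trace.
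From Table~\ref{tab}, \eqref{S} and \eqref{n1} we read off
\begin{equation}\label{traces}
\Tr N\ne0,\qquad \Tr R=0,\qquad\text{and for NLS }\ \Tr R^2=0 .
\end{equation}

\begin{lemma}\label{lcomm}
If $[R,X]=O(l)$, then $X\in\C+O(l-r+1)$.
In particular the commutant of $R$ is $\C$.
\end{lemma}

\begin{proof}
Let $X$ have order $k\ge l-r+2$.
In the scalar cases $[R,X]=2(DX_k)D^{k+1}+O(k)$, so $DX_k=0$.
For NLS,
\[
[R,X]=[J,X_k]D^{k+1}+\big(J\,DX_k+[J,X_{k-1}]\big)D^k+O(k-1).
\]
Thus $X_k$ commutes with $J$.
Since $[J,X_{k-1}]$ anticommutes with $J$, again $DX_k=0$.
We subtract the element of $\C$ with the same leading term and repeat.
\end{proof}

\subsubsection{Hessians of the conserved quantities}

\begin{lemma}\label{lhess}
There is an operator $M=I+O(-1)$ such that $M^\dagger=M$, $R^\dagger M=MR$ and $\Hess H_n=MR^n+O(-1)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $\Lambda=R^\dagger=\Lambda_0+pD^{-1}q$ with $\Lambda_0$ differential.
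The recursion reads $\gamma_{n+1}=\Lambda_0\gamma_n+p\phi_n$, where $D\phi_n=q\gamma_n$.
Linearising gives $\gamma_{n+1}'=\Lambda\gamma_n'+E_n$, where $E_n$ collects the variations of $\Lambda_0$, $p$ and $q$.
The first two depend on $u$ only and $q$ depends on $u$ and $u_x$ only, so $E_n=O(0)$.
Since $\gamma_0'=I$,
\[
\gamma_n'=\Lambda^nM+O(-1),\qquad M=I+\sum_{j\ge0}\Lambda^{-1-j}E_j .
\]
The symmetry of $\gamma_n'$ gives $\Lambda^nM=M^\dagger R^n+O(-1)$.
Comparing $n$ and $n+1$ we get $\Lambda^n(\Lambda M-MR)=O(r-1)$ for every $n$, so $\Lambda M=MR$.
Then $(M-M^\dagger)R^n=O(-1)$ for every $n$, so $M=M^\dagger$.
\end{proof}

Define $X^\sharp=M^{-1}X^\dagger M$.
Then $R^\sharp=R$, and $N^\sharp=-N$ by uniqueness of the square root.
For operators $X=(X_\alpha)$ and $Y=(Y_\alpha)$ with smooth $\ell^2$-valued coefficients we put
\[
\langle X,Y\rangle=\sum_\alpha X_\alpha^\sharp Y_\alpha .
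\]

\subsubsection{The It\^o correction}
For a vector field $\sigma$ of order at most $m$ we need two Lie derivatives, one for operators $X$ and one for bilinear forms $A$:
\[
L_\sigma X=\partial_\sigma X+[X,\sigma'],\qquad
L_\sigma A=\partial_\sigma A+\sigma'^\dagger A+A\sigma' .
\]
They raise the order by at most $m$, and they satisfy the Leibniz rule on the products $AX$ and $X^\dagger A$.
For instance,
\begin{equation}\label{Ldg}
L_{\Kd}R=rR,\qquad L_{\Kg}R=4\ \text{ (KdV)},\qquad L_{\Kg}R=-1\ \text{ (NLS)}.
\end{equation}

Linearising the identity $\delta(\partial_\sigma F)=\partial_\sigma\delta F+\sigma'^\dagger\delta F$ gives
\begin{equation}\label{Lhess}
\Hess(\partial_\sigma F)=L_\sigma\Hess F+O(2m).
\end{equation}
The error is the variation of the coefficients of $\sigma'^\dagger$, and the bound on its order is independent of $F$.
Apply this to $H_n$, put $A_n=MR^n$, and use $A_{n+1}=A_nR$.
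With $B^\sigma_n=M^{-1}\Hess(\partial_\sigma H_n)$ we obtain
\begin{equation}\label{first}
R^nL_\sigma R=B^\sigma_{n+1}-B^\sigma_nR+O(2m+r).
\end{equation}
Letting $n\to\infty$ shows that $L_\sigma R=0$ for $\sigma\in\mathfrak g_0$.

Now consider \eqref{spde}, and put
\[
T_\alpha=L_{\sigma_\alpha}R,\qquad \Psi(X)=\langle T,XT\rangle,\qquad
\mathcal L=L_b+\tfrac12\sum_\alpha L_{\sigma_\alpha}^2 .
\]
Using \eqref{Lhess} twice, we find $\Hess(\G H_n)=\mathcal LA_n+O(3m)$.
For any form $A$ the Leibniz rule gives
\[
\mathcal L(R^\dagger AR)-R^\dagger\mathcal L(AR)-\mathcal L(R^\dagger A)R+R^\dagger(\mathcal LA)R=\sum_\alpha T_\alpha^\dagger AT_\alpha ,
\]
because only the terms in which one derivative falls on each outer factor survive.
Take $A=A_n$ and write $B_n=M^{-1}\Hess(\G H_n)$.
Then
\begin{equation}\label{second}
\Psi(R^n)=B_{n+2}-RB_{n+1}-B_{n+1}R+RB_nR+O(3m+2r).
\end{equation}
The drift does not appear on the left, and the bound on the error is independent of $n$.

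\subsection{Vector fields compatible with the recursion operator}\label{sdet}

We will use repeatedly that $\partial_\sigma R=O(r-2)$ for every $\sigma$.

\begin{lemma}\label{lrig}
Suppose that $L_\sigma R=cD^{r-2}+O(r-3)$ with $c$ a constant matrix, and that $c=0$ in the KdV case.
Then $\sigma\in\mathfrak g_0$.
\end{lemma}

\begin{proof}
We have $[R,\sigma']=O(r-2)$.
By Lemma~\ref{lcomm}, $\sigma'=P_+$ for some $P\in\C$ that is a polynomial in $N$.
This applies in particular to $K_n$, whose polynomial has leading term $N^{2n+1}$ in the scalar cases and $\J R^n$ for NLS.
Subtracting multiples of the $K_n$ from the top down, we may assume that $P=p(R)$ with $p$ a real polynomial.
We must show that $\sigma=0$.
Since $[R,P]=0$,
\begin{equation}\label{LP}
L_\sigma R=\partial_\sigma R-[R,P-P_+].
\end{equation}
We evaluate on constant fields, that is, at $u_1=u_2=\cdots=0$.
There the operators of $\C$ multiply as commutative symbols in $\xi=D$.

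In the scalar cases let $V=4u$ or $V=4\epsilon u^2$.
The coefficient of $D^0$ in \eqref{LP} gives $V'(u)\sigma-2D\res P=c$.
On constant fields this becomes $V'(u)\sigma=c$.
For mKdV, setting $u=0$ shows that $c=0$.
In both cases $\sigma$ vanishes on constant fields, and hence so does $\partial\sigma/\partial u$.
But there $\partial\sigma/\partial u$ is the coefficient of $\xi^0$ in $p(\xi^2+V)$, namely $p(V)$.
Thus $p=0$, so $\sigma$ depends on $x$ only, and therefore $\sigma=0$.

For NLS write $P=p_0(S)+p_1(S)R$.
On constant fields
\[
S=\xi^2+4\epsilon|u|^2,\qquad R=J\xi+4\epsilon Juu^T\xi^{-1},
\]
so $\res P=4\epsilon\,p_1(4\epsilon|u|^2)Juu^T$.
The coefficient of $D^0$ in \eqref{LP} gives $[J,\res P]=0$, whence $p_1=0$.
Next, $\partial\sigma/\partial u=p_0(4\epsilon|u|^2)I$ on constant fields.
A Jacobian matrix on $\mathbb R^2$ that is everywhere scalar is constant, so $p_0$ is a constant and $\sigma=p_0u+f(x)$.
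Then
\[
L_\sigma R=4\epsilon J(\sigma u^T+u\sigma^T)D^{-1}+O(-2),
\]
and the displayed coefficient is constant only if $\sigma=0$.
\end{proof}

\begin{proposition}\label{pdet}
If $L_\sigma R\in\C$, then $\sigma\in\mathfrak g$.
\end{proposition}

\begin{proof}
Put $T=L_\sigma R$.
For $Y\in\C$ we have $\Tr(Y[R,\sigma'])=\Tr([Y,R]\sigma')=0$, so
\begin{equation}\label{trY}
\Tr(YT)=\Tr(Y\partial_\sigma R).
\end{equation}
Suppose that $T$ has order greater than $r$, and take $Y=NT^{-1}=O(-r)$.
Then $Y\partial_\sigma R=O(-2)$, and \eqref{trY} gives $\Tr N=0$, contrary to \eqref{traces}.
So $T$ has order at most $r$.

By \eqref{Ldg} we may subtract multiples of $\Kd$ and $\Kg$ from $\sigma$ and assume that
\[
T=c_1N+c_0+O(-1)\ \text{ (scalar cases)},\qquad T=c_1N+c_0\J+O(-1)\ \text{ (NLS)},
\]
with $c_0,c_1$ real and $c_0=0$ for KdV.
Taking $Y=I$ gives $c_1\Tr N=\partial_\sigma\Tr R=0$, so $c_1=0$.
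For NLS we then take $Y=R$ and use $R\J=-N$.
This gives $-c_0\Tr N=\frac12\partial_\sigma\Tr R^2=0$, so $c_0=0$.
Lemma~\ref{lrig} now applies in all three cases.
\end{proof}

\subsection{A local noise cannot make the spectral parameter jump}\label{sjump}

\begin{lemma}\label{ljump}
Let $T=(T_\alpha)$ be an operator with smooth $\ell^2$-valued coefficients.
Suppose that $\langle T,N^nR^iT\rangle\in\C$ for all $n\in\mathbb Z$ and $i\in\{0,1\}$.
Then $T_\alpha\in\C$ for every $\alpha$.
\end{lemma}

The operator $e^{sN}$ transports from $x+s$ to $x$, with a phase that depends on the field between these two points.
We will change the field in between while leaving it unchanged, to high order, at both ends.
A local $T$ does not see this change, but the phase does.

\begin{proof}
Let $\mathcal V$ be the span of the products $cTc'$, where $c$ and $c'$ are monomials $N^nR^i$.
Up to sign, these monomials are stable under products and under $\sharp$.
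Hence $\langle Y,X\rangle\in\C$ for $X,Y\in\mathcal V$.
Let $\theta_s=\exp(s\ad_N)$, with $s$ a formal variable.
Then
\begin{equation}\label{corr}
\langle Y,\theta_sX\rangle=\sum_{j\le j_0}c_j(s)N^j,
\end{equation}
where the $c_j$ are power series in $s$ with coefficients in $\mathbb R$ or $\mathbb R+\mathbb R\J$.

\emph{Step 1: a variation between the two points.}
Fix a smooth function $u$ and a base point, which we label $x=0$.
Evaluate all coefficients on $u$ and take their Taylor series, so that they become formal series in $x$ and $s$.
The solution of $\partial_sU=NU-UD$ with $U|_{s=0}=I$ satisfies $U=I+O(-1)$, because $N-D=O(-1)$.
Differentiation in $s$ shows that
\begin{equation}\label{shift}
\theta_sX=U\,X(x+s)\,U^{-1}.
\end{equation}

Give $x^iD^j$ the weight $i-j$ and $s$ the weight $0$, and let $\W_k$ consist of the operators whose monomials all have weight at least $k$.
Then $\W_k\W_l\subset\W_{k+l}$, and an operator of order at most $l$ lies in $\W_{-l}$.

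Let $\delta_v$ be the derivative with respect to $u$ in the direction
\[
v=\varphi\,e(x),\qquad \varphi=x^L(x-s)^L,
\]
where $e$ is a smooth $\mathbb R^d$-valued function to be chosen.
Call an $L$-dependent operator of bounded order \emph{negligible} if, for each $k$, it lies in $\W_k$ for all large $L$.
This property is preserved by multiplication with operators of bounded order.

Each coefficient of a fixed operator $X$ involves finitely many derivatives of $u$.
Its variation is therefore divisible by $x^{L-l}(x-s)^{L-l}$ for some fixed $l$.
So $\delta_vX$ is negligible, and by \eqref{shift} so is $\theta_s\delta_vX$.
The variation of the right-hand side of \eqref{corr} is negligible as well, since only its finitely many terms with $j>-k$ matter modulo $\W_k$.

\emph{Step 2: the change of phase.}
Duhamel's formula gives
\[
\delta_v(\theta_sX)=\theta_s\delta_vX+[\Xi,\theta_sX],\qquad \Xi=\int_0^s\theta_{s'}\delta_vN\,ds',
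\]
where the parameter $s$ in $v$ is held fixed during the integration.
Varying \eqref{corr}, we conclude that $\langle Y,[\Xi,\theta_sX]\rangle$ is negligible.
Varying $[R,N]=0$ gives $[R,\delta_vN]=[N,\delta_vR]$.
Hence $[R,\Xi]=\theta_s\delta_vR-\delta_vR$, which is negligible.

The part of $R$ of lowest weight is $R_0=D^2$ or $R_0=JD$, of weight $-r$.
Suppose that $[R,\Xi]\in\W_k$ and that $\Xi\in\W_\omega$ with $\omega<k+r$.
The component of $\Xi$ of weight $\omega$ is then a finite sum of monomials that commutes with $R_0$.
By the computation in Lemma~\ref{lcomm}, its leading coefficient is independent of $x$, and it commutes with $J$ in the NLS case.
This component is therefore $c(s)D^{-\omega}$.
Subtracting $c(s)N^{-\omega}$ from $\Xi$, with $J$ replaced by $\J$, raises the weight and does not change $[R,\Xi]$.

Iterating, we obtain $h=\sum_jh_j(s)N^j$ such that $\Xi-h$ is negligible.
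By construction, if $\Xi=O(l)$ then $h=O(l)$, and their coefficients of $D^l$ agree at $x=0$.
As $h$ commutes with $N$,
\begin{equation}\label{key}
\langle Y,\theta_s[h,X]\rangle\ \text{ is negligible for all }X,Y\in\mathcal V.
\end{equation}

\emph{Step 3: a criterion for contradiction.}
Suppose that $Y\in\mathcal V$ has order $p$, that its leading coefficient $y$ does not vanish at $x=0$, and that
\begin{equation}\label{crit}
[h,X]=g(s)Y+O(p-1),\qquad 0\ne g\in\mathbb R[[s]],
\end{equation}
for all large $L$.
By \eqref{shift}, the coefficient of $D^{2p}$ in \eqref{key} at $x=0$ is
\[
(-1)^pg(s)\sum_\alpha y_\alpha(0)^Ty_\alpha(s).
\]
This series is nonzero, since the trace of the sum is positive at $s=0$.
So \eqref{crit} contradicts \eqref{key}.

A nonzero leading coefficient is nonzero on an open set of jets.
For any given $Y\ne0$ we can therefore choose $u$ and the base point such that $y(0)\ne0$, $u(0)\ne0$ and $(|u|^2)_x(0)\ne0$.
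Note also that $\int_0^s\varphi f\,dx\ne0$ whenever $f(0)\ne0$, because $\int_0^s\varphi\,dx$ is a nonzero multiple of $s^{2L+1}$.

\emph{Step 4: for NLS, $T$ commutes with $\J$.}
The operator $X=T+\J T\J\in\mathcal V$ anticommutes with $\J$.
Suppose that it is nonzero, of order $q$, and take $e=Ju$.
Then $\delta_vn_1=0$ and $\delta_v\operatorname{Im}(\bar uu_x)=\varphi_x|u|^2$.
By \eqref{n2} and \eqref{shift},
\begin{gather*}
h=(g_0+g\J)N^{-2}+O(-3),\\
g=2\epsilon\int_0^s\varphi_x|u|^2dx=-2\epsilon\int_0^s\varphi\,(|u|^2)_x\,dx\ne0,
\end{gather*}
with $g_0\in\mathbb R[[s]]$.
Since $[N^{-2},X]=O(q-3)$, we get $[h,X]=2g\J N^{-2}X+O(q-3)$.
This is \eqref{crit} with $Y=2\J N^{-2}X$.
Hence $X=0$, that is, $[\J,T]=0$.

\emph{Step 5: in all cases, $T$ commutes with $N$.}
Suppose that $[N,T]$ is nonzero, of order $q$, and take $e=u$.
By \eqref{n1},
\[
h=gN^{-1}+O(-2),\qquad g=\int_0^s\delta_vn_1\,dx\ne0,
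\]
and $g$ is scalar.
We have $[N^j,T]=jN^{j-1}[N,T]+O(q+j-2)$.
For NLS, Step 4 also gives $[\J N^j,T]=\J[N^j,T]$.
Therefore $[h,T]=-gN^{-2}[N,T]+O(q-3)$, which is \eqref{crit} with $X=T$ and $Y=-N^{-2}[N,T]$.
Hence $[N,T]=0$.

Since $R=N^2$ or $R=\J N$, every $T_\alpha$ commutes with $R$, and Lemma~\ref{lcomm} completes the proof.
\end{proof}

\subsection{Proof of the classification}\label{sproof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Assume (c).
The elements of $\mathfrak g$ of order at most $m$ have a finite basis $e_1,\dots,e_l$.
Write $\sigma_\alpha=\sum_ic_{\alpha i}e_i$.
Evaluation at finitely many jets shows that the coefficients are square summable in $\alpha$.
Thus $\sum_\alpha\partial_{\sigma_\alpha}^2$ is a finite linear combination of the $\partial_{e_i}\partial_{e_j}$.
As $\mathfrak g$ preserves $\HH$, both (a) and (b) follow.

Next, let $\sigma$ be any vector field with $\partial_\sigma H_n\in\HH$ for all large $n$.
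Lemma~\ref{lhess} gives $B_n^\sigma\in\C+O(-1)$, and \eqref{first} gives $L_\sigma R\in\C+O(2m+r-rn)$.
Letting $n\to\infty$ we get $L_\sigma R\in\C$, so $\sigma\in\mathfrak g$ by Proposition~\ref{pdet}.
In particular (b) implies (c).

Finally assume (a).
By Lemma~\ref{lhess} and \eqref{second}, $\Psi(R^n)\in\C+O(3m+2r)$ for all large $n$.
For even $n$, the monomial $N^nR^i$ is a power of $R$ up to sign.
Hence
\begin{equation}\label{approx}
\Psi(N^nR^i)N^{-n}\in\C+O(3m+2r-n)\qquad\text{for large even }n.
\end{equation}
On the other hand, for every integer $n$,
\[
\Psi(N^nR^i)N^{-n}=\sum_{j\ge0}\binom nj\,\big\langle T,\ad_N^j(R^iT)\big\rangle N^{-j}.
\]
The orders of the terms tend to $-\infty$.
For fixed $k$, the class of this expression modulo $\C+O(-k)$ is therefore a polynomial in $n$ with values in a real vector space.
By \eqref{approx} it has infinitely many zeros, so it vanishes identically.
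Since $k$ is arbitrary, $\Psi(N^nR^i)\in\C$ for all $n\in\mathbb Z$ and $i\in\{0,1\}$.

Lemma~\ref{ljump} now gives $L_{\sigma_\alpha}R\in\C$, and Proposition~\ref{pdet} gives $\sigma_\alpha\in\mathfrak g$.
By the first paragraph, $\sum_\alpha\partial_{\sigma_\alpha}^2$ preserves $\HH$.
So $\partial_bH_n\in\HH$ for large $n$, and $b\in\mathfrak g$ by the second paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By \eqref{second}, $\Psi(R^n)=O(3m+2r)$.
Suppose that $T\ne0$ has order $k$ and leading coefficient $t=(t_\alpha)$.
As $n$ is even, $R^n$ has leading term $\pm D^{rn}$.
The coefficient of $D^{2k+rn}$ in $\Psi(R^n)$ is then $\pm\sum_\alpha t_\alpha^Tt_\alpha\ne0$.
Hence $2k+rn\le3m+2r$, and $n\ge3m+5$ forces $k\le-2$.
Lemma~\ref{lrig} with $c=0$ gives $\sigma_\alpha\in\mathfrak g_0$.

It follows that $\partial_bH_n=\partial_bH_{n+1}=0$.
By \eqref{first}, $L_bR=O(2m+r-rn)=O(-2)$, and Lemma~\ref{lrig} gives $b\in\mathfrak g_0$.
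\end{proof}

\subsection{Stochastic inverse scattering with a moving spectrum}\label{sist}

It remains to show that the equations of Theorem~\ref{t1} are indeed solvable.
By the first paragraph of its proof, they have the form
\begin{equation}\label{normal}
du=\sum_{n=0}^{n_0}K_n\circ dX^n+\Kd\circ dX^{\rm d}+\Kg\circ dX^{\rm g}.
\end{equation}
Here the $X$ are finitely many, possibly correlated or degenerate, Brownian motions with drift, started at $0$.
The vector fields in \eqref{normal} do not commute in general, but the changes of variables of \cite{Wad,CL} extend to them.

\begin{theorem}\label{t3}
Let $v(x;\tau_0,\dots,\tau_{n_0})$ be a smooth solution of the deterministic hierarchy $\partial_{\tau_j}v=K_j[v]$, defined for all $x$ and $\tau$.
Define processes started at $0$ by
\[
a=X^{\rm d},\qquad d\beta=r\beta\circ da+dX^{\rm g},\qquad d\tau_j=\sum_{n\ge j}c_{nj}(a,\beta)\circ dX^n,
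\]
with $\beta=0$ for mKdV.
Let $\Phi_t$ be the map $\Phi$ with parameters $a(t),\beta(t)$.
Then $u(t)=\Phi_t\,v(\cdot\,;\tau(t))$ solves \eqref{normal} at every $x$, with initial value $v(\cdot\,;0)$.
\end{theorem}

\begin{proof}
For $u=\Phi v$ one has $\partial_au=\Kd[u]-r\beta\Kg[u]$ and $\partial_\beta u=\Kg[u]$.
The Stratonovich chain rule gives
\[
du=(\Kd-r\beta\Kg)\circ da+\Kg\circ d\beta+\sum_j\Phi'K_j[v]\circ d\tau_j .
\]
Inserting $d\beta$ and $d\tau_j$ and using \eqref{cov}, we obtain \eqref{normal}.
\end{proof}

For NLS the scattering problem is
\[
\psi_x=\begin{pmatrix}-i\lambda&u\\-\epsilon\bar u&i\lambda\end{pmatrix}\psi .
\]
If $\chi$ solves it for $v$ with parameter $\mu$, then $\operatorname{diag}(e^{i\beta x/2},e^{-i\beta x/2})\chi(e^ax)$ solves it for $u$ with parameter $\lambda=e^a\mu-\beta/2$.
For decaying fields this map preserves the normalisation of the Jost solutions.
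The scattering coefficients of $u(t)$ at $\lambda$ are thus those of $v(\cdot\,;\tau(t))$ at $\mu$, and the whole spectrum moves by
\[
d\lambda=\lambda\circ dX^{\rm d}-\tfrac12\,dX^{\rm g}.
\]
For KdV, the spectrum of $-D^2-u$ moves by $\lambda=e^{2a}\mu-\beta$.
The stochastic IST of \cite{Arn} is the case $a=\beta=0$.

\section{Stochastic integrable equations}\label{sex}

\subsection{The usual space-time noises}
Theorem~\ref{t1} decides the standard models at once.
If the means close, then whatever the local drift, the following restrictions hold.
\begin{itemize}
\item For NLS with a random potential, $\sigma_\alpha=i\phi_\alpha(x)u$, every $\phi_\alpha$ is affine.
\item For KdV with additive noise, $\sigma_\alpha=\phi_\alpha(x)$, every $\phi_\alpha$ is constant. This is Wadati's noise.
\item For KdV with transport noise, $\sigma_\alpha=\phi_\alpha(x)u_x$, every $\phi_\alpha$ is constant.
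\item For KdV with multiplicative noise, $\sigma_\alpha=\phi_\alpha(x)u$, every $\phi_\alpha$ vanishes.
\end{itemize}
In particular, the closure of the linear example in the introduction is destroyed by a cubic term of either sign.

\subsection{An NLS equation with both non-isospectral noises}
Consider
\[
du=i(u_{xx}+2\epsilon|u|^2u)\,dt+(xu_x+u)\circ dW^1+ixu\circ dW^2 .
\]
Here $a=W^1$ and $\beta(t)=e^{a(t)}\int_0^te^{-a}\,dW^2$.
If $w(t,x)$ is any smooth global solution of the deterministic NLS equation, Theorem~\ref{t3} gives
\[
u(t,x)=e^{a+i\beta x-i\int_0^t\beta^2ds}\;w\Big(\int_0^te^{2a}ds,\ e^ax-2\int_0^t\beta e^a\,ds\Big).
\]
Solitons and breathers thus persist, and the amplitude of a soliton is a geometric Brownian motion.
This equation is exactly solvable but lies outside the family of \cite{Arn}.

\subsection{Noises that preserve finitely many quantities}
The threshold in Theorem~\ref{t2} must depend on $m$.
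Given $n$, let $Q$ be the differential operator
\[
Qf=\operatorname{Wr}(\gamma_0^1,\dots,\gamma_n^1,f),
\]
where $\operatorname{Wr}$ is the Wronskian and $\gamma_j^1$ is the first component of $\gamma_j$.
These components are linearly independent, so $Q\ne0$.
Choose a compactly supported function $\chi(x)$ with $Q^\dagger\chi\ne0$.
Let $\sigma$ have first component $Q^\dagger\chi$, and second component $0$ in the NLS case.
Then $\partial_\sigma H_j=\int\chi\,Q\gamma_j^1\,dx=0$ for $j\le n$.
But $\sigma\notin\mathfrak g$, because it has compact support in $x$.

\section{Conclusion and outlook}

We determined all local stochastic equations for which the mean conserved quantities of KdV, mKdV or NLS obey a closed linear system.
They are driven by finitely many Brownian motions, and they reduce to the deterministic hierarchy at random times, followed by a random dilation and boost.
The conservative ones are exactly Arnaudon's equations and their linear combinations.
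The following questions are not answered here.
\begin{itemize}
\item We do not expect the bound $n\ge3m+5$ to be optimal, and we do not know whether fewer than three quantities suffice.
\item Locality is essential in Lemma~\ref{ljump}. Nonlocal noises, and nonlinear closure relations for the means, need other methods.
\item It would be interesting to have the same classification for the stochastic Camassa--Holm equation, whose recursion operator has a different structure.
\end{itemize}

\end{document}
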